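# Holes through two vertices and the structure of propeller-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A propeller is a chordless cycle together with a vertex that has at least two neighbours on it. We give a short proof of the decomposition theorem of Aboulker, Radovanović, Trotignon and Vušković for graphs with no induced propeller. We show that in such a graph any two non-adjacent vertices lie on a common hole or are separated by a clique. The decomposition follows by applying this to two neighbours of a deleted vertex. The same fact gives a short proof of their flat-edge and edge-colouring theorems, and improves the recognition time from $O(n^2m^2)$ to $O(n^2)$.

## 1. Introduction

Graphs are finite and simple. We identify a vertex set with the subgraph it induces. For a set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. A *hole* is a chordless cycle of length at least four. Cliques may be empty. A set $K$ *separates* $a$ from $b$ in $G$ if $a$ and $b$ lie in different components of $G-K$. It is a *cutset* if it separates some pair.

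A *propeller* consists of a chordless cycle, possibly a triangle, and a further vertex with at least two neighbours on it. Following [1], we consider three classes $\mathcal C_0\subseteq\mathcal C_1\subseteq\mathcal C_2$.

- $G\in\mathcal C_0$ if no vertex has two neighbours of degree at least three.
- $G\in\mathcal C_1$ if no subgraph of $G$ is a propeller.
- $G\in\mathcal C_2$, or $G$ is *propeller-free*, if no induced subgraph of $G$ is a propeller.

Thus $G$ is propeller-free exactly when

> $(\ast)$ every vertex outside a chordless cycle has at most one neighbour on it.

A *$k$-cutset* is a cutset of size $k$. A *proper $K_2$-cutset* is a cutset consisting of two adjacent vertices with no common neighbour. A *proper $S_2$-cutset* is a non-adjacent pair $\{x,y\}$ such that the other vertices can be partitioned into non-empty sets $X,Y$ with no edges between them, where neither $X\cup\{x,y\}$ nor $Y\cup\{x,y\}$ induces an $x$–$y$ path. An *$I$-cutset* is a set $S$ of three vertices, inducing exactly one edge, such that $G-S$ has two distinct components $A,B$ with $N(A)=N(B)=S$.

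The main result of [1] is the following decomposition theorem (Theorems 3.3 and 3.2 there).

**Theorem 1** (Aboulker, Radovanović, Trotignon and Vušković).

*(a) Every graph in $\mathcal C_2$ is in $\mathcal C_1$ or has an $I$-cutset.*

*(b) Every graph in $\mathcal C_1$ is in $\mathcal C_0$ or has a 0-cutset, a 1-cutset, a proper $K_2$-cutset or a proper $S_2$-cutset.*

### Previous work

Part (b) is a quick consequence of Menger's theorem; the difficulty lies in (a). The proof in [1] chooses a non-induced propeller whose cycle has the fewest chords. Four claims and two final cases then control the relative positions of chords, attached vertices and a path crossing the intended cutset. I know of no simpler proof in the literature.

The applications in [1] need further machinery: blocks of decomposition with marker paths, lemmas showing that these stay in the class, and extreme decompositions. These give recognition of $\mathcal C_1$ in time $O(nm)$ and of $\mathcal C_2$ in time $O(n^2m^2)$, for graphs with $n$ vertices and $m$ edges. They also give the results stated in Corollary 7 below.

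Later, Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vušković [2] obtained a local strengthening in their work on treewidth. They break each induced three-vertex path whose ends have degree at least three by a cutset that is the union of two cliques.

### What is new

We deduce Theorem 1(a) from the following statement.

**Theorem 2.** *Let $a,b$ be distinct non-adjacent vertices of a propeller-free graph. Then some hole contains both, or some clique separates them.*

The same dichotomy is known for claw-free graphs (Bruhn and Saito [3]) and for (theta, wheel)-free graphs (Radovanović, Trotignon and Vušković [5], who derive it from a decomposition theorem). Neither class contains $\mathcal C_2$: the theta formed by three paths of length three with common ends is propeller-free. To my knowledge, Theorem 2 is new.

Its advantage is that it can be proved by moving a hole one step at a time, as in the textbook proof of Whitney's theorem that any two vertices of a 2-connected graph lie on a cycle [6]. No cycle with chords has to be analysed, and the shape of the $I$-cutset follows from a single observation at the end.

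Section 2 contains the complete proof of Theorems 2 and 1(a) and uses no outside result. Section 3 gives part (b) for completeness. Sections 4 and 5 obtain the applications without decomposing into blocks with marker paths, and with a faster recognition algorithm for $\mathcal C_2$.

## 2. The main proof

Throughout this section $G$ is propeller-free. The first lemma, and its use in Step 1 below, follow the familiar argument that turns a star cutset into a clique cutset; compare [2, Section 2].

**Lemma 3.** *Let $A,B$ be disjoint connected sets with no edges between them. Then every vertex $z\notin A\cup B$ has at most one neighbour in $N(A)\cap N(B)$.*

*Proof.* Suppose $z$ has two such neighbours $u,v$. Take a shortest $u$–$v$ path with non-empty interior in $A$. Close it up with the edge $uv$ if that edge exists, and otherwise with a shortest $u$–$v$ path with interior in $B$. This gives a chordless cycle that contains $u,v$ and avoids $z$, contrary to $(\ast)$. ∎

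**Lemma 4.** *Suppose $G$ has no clique cutset. Let $H$ be a hole and let $r\in N(H)$. Then every vertex of $H$ lies on a hole together with $r$.*

*Proof.* Let $p$ be the unique neighbour of $r$ on $H$, and let $q,q'$ be the neighbours of $p$ on $H$. Let $T$ be the path $H-\{p,q,q'\}$, and let $B$ be the component of $G-N[p]$ containing $T$.

*Step 1: $r$ has a neighbour in $B$.* Otherwise, let $A$ be the component of $G-(N[B]\cup\{p\})$ containing $r$. Then
$$N(A)\setminus\{p\}\subseteq N(B)\subseteq N(p).$$
By Lemma 3 with $z=p$, the set on the left has at most one vertex. So $N(A)$ is a clique separating $A$ from $B$, a contradiction.

*Step 2: rerouting $H$ through $r$.* Take a shortest path $w_1\ldots w_k s$ in $B\cup\{r\}$ from $w_1=r$ to $T$, and put $W=\{w_1,\dots,w_k\}$. Then $k\ge2$, and $W$ is disjoint from $H$. The only neighbour of $p$ in $W$ is $w_1$. The set $W-w_k$ has no neighbour in $T$. By $(\ast)$, the only neighbour of $w_k$ on $H$ is $s$.

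Both $q$ and $q'$ lie in $N(T)$. By Lemma 3, applied to $W-w_k$ and $T$ with $z=p$, one of them, say $q'$, has no neighbour in $W-w_k$, and hence none in $W$.

Let $Q,Q'$ be the $p$–$s$ paths of $H$ through $q,q'$ respectively. Then $W\cup Q'$ is a hole. The vertex $q$ has the neighbour $p$ on this hole, so by $(\ast)$ it has no neighbour in $W$. Hence $W\cup Q$ is a hole too. Both holes contain $r$, and together they cover $H$. ∎

**Proof of Theorem 2.** We use induction on $|V(G)|$, and assume that no clique separates $a$ from $b$.

Suppose first that $G$ has a clique cutset $K$; this reduction is standard, as in [5]. Then $a,b\in D\cup K$ for some component $D$ of $G-K$. Every induced $a$–$b$ path stays in $D\cup K$, because $K$ is a clique. So no clique separates $a$ from $b$ in $G[D\cup K]$, and induction gives the hole.

Now suppose that $G$ has no clique cutset. Let $B$ be the component of $G-N[a]$ containing $b$. The cutset $N(B)\subseteq N(a)$ contains two non-adjacent vertices. A shortest path between them with interior in $B$ forms a hole with $a$. Thus the set of vertices lying on a hole through $a$ is non-empty. By Lemma 4, this set is closed under taking neighbours. Since $G$ is connected, it contains $b$. ∎

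**Proof of Theorem 1(a).** Suppose $G\notin\mathcal C_1$. Then there are a cycle $C$ and a vertex $x\notin C$ with two neighbours $a,b$ on $C$. By $(\ast)$, no chordless cycle of $G-x$ contains both $a$ and $b$. In particular they are non-adjacent: otherwise the edge $ab$ lies on a cycle of $G-x$, and a shortest such cycle is chordless.

By Theorem 2, some clique $K$ separates $a$ from $b$ in $G-x$. Choose $K$ minimal under inclusion. It meets both $a$–$b$ paths of $C$, so $|K|\ge2$.

Put $S=K\cup\{x\}$, and let $A,B$ be the components of $G-S$ containing $a,b$. By minimality, every vertex of $K$ has neighbours in both $A$ and $B$. So does $x$. Thus $N(A)=N(B)=S$, and by Lemma 3 the graph $G[S]$ has maximum degree at most one. Hence $|K|=2$ and $x$ has no neighbour in $K$. That is, $S$ is an $I$-cutset. ∎

## 3. The class $\mathcal C_1$

We use Menger's theorem in the following form: two distinct non-adjacent vertices lie on a common cycle or are separated by a set of at most one vertex. The proof of (b) is essentially that of [1].

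**Lemma 5.** *A 2-connected propeller-free graph is a triangle or contains no triangle.*

*Proof.* Suppose $T$ is a triangle that is not the whole graph. By 2-connectivity, some path joins two distinct vertices $s,t\in T$ and has non-empty interior outside $T$. A shortest such path forms a chordless cycle with the edge $st$. The third vertex of $T$ then violates $(\ast)$. ∎

**Proof of Theorem 1(b).** Let $G\in\mathcal C_1\setminus\mathcal C_0$ have no 0-cutset and no 1-cutset. Let $x$ have two neighbours $a,b$ of degree at least three. By Lemma 5, $G$ is triangle-free, so $a,b$ are non-adjacent. No cycle of $G-x$ contains both, so some vertex $y$ separates them in $G-x$.

If $xy$ is an edge, then $\{x,y\}$ is a proper $K_2$-cutset, since $G$ is triangle-free. Otherwise, let $X$ be the component of $G-\{x,y\}$ containing $a$, and let $Y$ be the union of the other components. Each of $G[X\cup\{x,y\}]$ and $G[Y\cup\{x,y\}]$ has a vertex of degree at least three. So $\{x,y\}$ is a proper $S_2$-cutset. ∎

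## 4. Flat edges and colouring

An edge is *flat* if both its ends have degree two, and *pendant* if one of its ends has degree one. Theorem 2 lets us find a flat edge by the classical device of looking at the last ear of an ear decomposition.

**Theorem 6.** *Let $G$ be 2-connected and propeller-free, and let $H\ne G$ be a chordless cycle of $G$. Then some flat edge of $G$ has both ends outside $H$.*

*Proof.* We use induction on $|V(G)|$. By Lemma 5, $G$ is triangle-free.

Suppose $G$ has a clique cutset $K$, necessarily of size two. Since $H-K$ is connected, some component $D$ of $G-K$ misses $H$. The graph $G'=G[D\cup K]$ is 2-connected, so it has a hole $H'$ through the edge $K$. Some flat edge of $G'$ avoids $K$: this is clear if $G'=H'$, and follows by induction otherwise. This edge lies in $D$, so it is flat in $G$ and avoids $H$.

Now suppose $G$ has no clique cutset. Let $F$ be a maximal proper subset of $V(G)$ such that $H\subseteq F$ and $G[F]$ has no clique cutset. Every vertex outside $F$ has at most one neighbour in $F$. Indeed, two such neighbours would be non-adjacent, and so would lie on a hole of $G[F]$ by Theorem 2.

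The neighbourhood of a component of $G-F$ is not a clique, as it would otherwise be a clique cutset. So there is a path with non-adjacent ends $s,t\in F$ and interior $W$ outside $F$. Choose a shortest one, over all choices of $s,t$. It is induced, and $|W|\ge2$.

Let $Z$ be the set of vertices in $F\setminus\{s,t\}$ that have a neighbour in $W$. The two ends of $W$ have no neighbour in $Z$. So, by the minimality of the path, both $Z\cup\{s\}$ and $Z\cup\{t\}$ are cliques. In particular $F-Z$ is connected. An induced $s$–$t$ path in $F-Z$ forms a hole with $W$, and every vertex of $Z$ has the two neighbours $s,t$ on it. Hence $Z=\emptyset$.

Finally, $G[F\cup W]$ has no clique cutset. For any clique $K$, the set $F-K$ is connected. Also, $K$ meets the induced path $sWt$ in at most a vertex or an edge, so every vertex of $W-K$ reaches $s$ or $t$ along that path while avoiding $K$.

By maximality, $F\cup W=V(G)$. So every edge of $W$ is flat. ∎

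This recovers Theorem 5.3, Corollary 5.4 and the colouring theorems of [1].

**Corollary 7.** *Let $G$ be propeller-free, with maximum degree $\Delta$.*

1. *If $G$ is 2-connected and is not a cycle, it has two flat edges that form an induced matching.*
2. *If $G$ has an edge, it has a flat or pendant edge.*
3. *$G$ is 3-colourable and $m\le2n$.*
4. *If $\Delta\ge3$, the chromatic index of $G$ is $\Delta$.*

*Proof.* (1) Theorem 6 gives a flat edge $e$. Apply it again to a chordless cycle $H$ through $e$, obtaining a flat edge $f$ outside $H$. All neighbours of the ends of $e$ lie on $H$, so $e,f$ form an induced matching.

(2) Take an end-block $B$ containing an edge, and a vertex $c\in B$ such that no other vertex of $B$ has a neighbour outside $B$. If $B$ is an edge, it is pendant. If $B$ is a cycle, any edge of $B-c$ is flat. Otherwise apply Theorem 6 to $B$ and a chordless cycle through $c$.

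(3) By (2), every non-empty induced subgraph has a vertex of degree at most two. Delete such a vertex and use induction.

(4) Fix $k\ge3$. We show by induction on $m$ that every propeller-free graph of maximum degree at most $k$ is $k$-edge-colourable. Delete a flat or pendant edge $e$. One of its ends now has degree at most one and so lies in no propeller. Hence no induced propeller is created, and the remaining edges can be coloured by induction. The edge $e$ meets at most $k-1$ other edges, so the colouring extends. ∎

## 5. An exact characterisation and quadratic recognition

A propeller is 2-connected and has at least four vertices. So deleting the edges of all blocks that are triangles does not affect membership in $\mathcal C_1$ or $\mathcal C_2$. After this step the two classes have parallel descriptions.

**Theorem 8.** *Let $i\in\{1,2\}$, and let $G$ be a graph in which no block is a triangle. Then $G\in\mathcal C_i$ if and only if, for every vertex $x$ and all distinct $a,b\in N(x)$, some clique $K$ with $|K|\le i$ and $K\cap N[x]=\emptyset$ separates $a$ from $b$ in $G-x$.*

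*Proof.* A set of at most one vertex cannot separate two vertices of a cycle, and a clique cannot separate two vertices of a chordless cycle. So the condition is sufficient.

Conversely, let $G\in\mathcal C_i$. By Lemma 5, $G$ is triangle-free. If $a,b$ lie in different components of $G-x$, take $K=\emptyset$. Otherwise we use induction on their distance in $G-x$.

By Menger's theorem if $i=1$, and by Theorem 2 if $i=2$, some clique $K$ of size at most $i$ separates $a$ from $b$ in $G-x$. Choose it minimal. As in the proof of Theorem 1(a), the graph $G[K\cup\{x\}]$ has maximum degree at most one. So we are done unless $K=\{y\}$ for some $y\in N(x)$.

In that case every $a$–$b$ path of $G-x$ passes through $y$. Thus $y$ is closer to $a$ than $b$ is, and the clique given by induction for the pair $a,y$ also separates $a$ from $b$. ∎

**Corollary 9.** *Membership in $\mathcal C_1$ and in $\mathcal C_2$ can be decided in time $O(n^2)$.*

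*Proof.* Reject if $m>2n$, by Corollary 7. Delete the edges of all triangular blocks.

There are $O(n)$ cliques $K$ of size at most $i$. For each of them, compute the blocks of $G-K$ and label them with distinct numbers from $\{1,\dots,n\}$. The blocks of a graph can be found in linear time [4], so this takes $O(n^2)$ time in total. When $K\cap N[x]=\emptyset$, the clique $K$ separates two neighbours $a,b$ of $x$ in $G-x$ exactly when the edges $xa,xb$ lie in different blocks of $G-K$.

For each ordered pair $(x,a)$ of adjacent vertices, form a vector with first entry $x$ and one further entry for each $K$. This entry is $0$ if $K$ meets $N[x]$. Otherwise it is the label of the block of $G-K$ containing $xa$.

By Theorem 8, $G\in\mathcal C_i$ if and only if these vectors are pairwise distinct. There are $O(n)$ vectors, of length $O(n)$, with entries in $\{0,\dots,n\}$. Radix sort therefore decides this in time $O(n^2)$. ∎

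For comparison, with $m=O(n)$ the bounds of [1] are $O(n^2)$ for $\mathcal C_1$ and $O(n^4)$ for $\mathcal C_2$.
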